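\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\epsilon}
\newcommand{\half}{\frac{1}{2}}
\renewcommand{\O}{\mathcal{O}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{A short proof of the flea on the elephant phenomenon for Steklov
eigenfunctions on warped product manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Daud\'e, Helffer and Nicoleau described the large Steklov eigenvalues of a warped
cylinder and the associated eigenfunctions. These are shared equally between the two
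boundary components when the warping function is symmetric, and an asymmetric
perturbation drives them to a single component. We give a short self-contained proof
of their theorems. It rests on a $2\times2$ matrix identity, Green's formula and the
maximum principle, and quotes nothing from Weyl--Titchmarsh or inverse spectral
theory. In the most general asymmetric case, where localization was obtained along a
subsequence without a rate, the proof also gives an exponential rate.
\end{abstract}

\section{Introduction and main results}

\subsection{History of the problem}

Consider a compact connected Riemannian manifold $(M,g)$ of dimension $n\geq2$ with
boundary, and a real number $\omega$ outside the Dirichlet spectrum of $-\Delta_g$.
The Dirichlet to Neumann (\textbf{DN}) operator $\Lambda_g(\omega)$ sends
$u_{|\partial M}$ to $(\partial_\nu u)_{|\partial M}$, where
\begin{equation}\label{PDE}
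 -\Delta_g u=\omega u \quad\text{on } M .
\end{equation}
Its eigenvalues form the Steklov spectrum. The solutions of \eqref{PDE} whose traces
are eigenfunctions of $\Lambda_g(\omega)$ are the Steklov eigenfunctions, which we
normalize in $L^2(\partial M)$.

For smooth Euclidean domains and $\omega=0$, Hislop and Lutzer \cite{HL} showed that
these functions decay in the interior faster than any power of the eigenvalue.
Exponential decay in the real-analytic category is due to Polterovich, Sher and Toth
\cite{PST} for surfaces, and to Galkowski and Toth \cite{GT} in higher dimensions.
The annulus, discussed in \cite{PST}, shows that an eigenfunction can also be
exponentially small on a whole component of the boundary.

Daud\'e, Helffer and Nicoleau \cite{DHN} analyzed this effect on the warped products
\[
 M=[0,1]\times K,\qquad g=f(x)\,[dx^2+g_K],\qquad
 \Gamma_j=\{j\}\times K\quad (j=0,1),
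\]
where $(K,g_K)$ is closed and connected and $f$ is smooth and positive. They found an
analogue of Simon's ``flea on the elephant'' \cite{Si85}: a tiny asymmetry of $f$
forces the eigenfunctions to choose between $\Gamma_0$ and $\Gamma_1$. Their proof
uses Simon's complete expansion of the Weyl--Titchmarsh function and his local
Borg--Marchenko theorem \cite{Si99}, a theorem of Duffin and Schaeffer
\cite[Theorem 10.5.1]{Bo}, and Weyl's law with sharp remainder. The eigenvectors are
then expanded case by case.

Our aim is to prove the same theorems without these tools. Three observations make
this possible.

\begin{enumerate}
\item The eigenvectors need not be computed. The product of the norms of an
eigenfunction on $\Gamma_0$ and $\Gamma_1$ equals an off-diagonal entry of the DN
operator divided by a spectral gap. Every localization estimate therefore follows from
a lower bound on the gap.

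\item One Green formula gives all the asymptotics and upper bounds for the gap that
came from Weyl--Titchmarsh theory. This formula is \cite[Proposition A.2]{DHN}, where
it serves only for a lower bound in one case.

\item For a general asymmetry, it is unnecessary to pass from the spectrum of $K$ to
the real axis and then to invoke an inverse theorem. We evaluate the entire function
from Bennewitz's proof \cite{Be} of the local Borg--Marchenko theorem directly on the
spectrum of $K$. A single maximum principle argument shows that it vanishes.
\end{enumerate}

The separation of variables is that of \cite{Ge,DHN}. Uniqueness statements close to
Proposition \ref{PropC} below are known for warped products with connected boundary,
see \cite{DKN,DEHKN}. We prove all that we use, apart from textbook facts and
H\"ormander's bound \eqref{Hormander}. As in \cite{DHN}, that bound only serves to
estimate the transversal factor of the eigenfunctions.

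\subsection{Main results}

Let $(Y_m)_{m\geq0}$ be a real orthonormal basis of $L^2(K)$ with
$-\Delta_KY_m=\mu_mY_m$ and $0=\mu_0<\mu_1\leq\dots$. We write
\[
 \kappa=\kappa_m=\sqrt{\mu_m},
\]
and all asymptotics are as $m\to\infty$. Each $Y_m$ gives two Steklov eigenvalues
$\lambda_m^+>\lambda_m^-$, with eigenfunctions $\varphi_m^\pm$ and gap
$d_m=\lambda_m^+-\lambda_m^-$. The warping function and the potential, seen from
$\Gamma_0$ and from $\Gamma_1$, are
\[
 f_0(x)=f(x),\qquad f_1(x)=f(1-x),\qquad
 h_j=f_j^{\frac{n-2}{4}},\qquad q_j=\frac{h_j''}{h_j}-\omega f_j .
\]
Thus $q_1(x)=q_0(1-x)$. We denote by $\|q_0\|$ the norm in $L^2(0,1)$.

We say that the eigenfunctions \emph{separate with sign $+$ and residue $\eta_m$} if
there is $C>0$ such that, for large $m$ and all $(x,\theta)\in M$,
\begin{equation}\label{Sep}
\begin{aligned}
 |\varphi_m^+(x,\theta)|&\leq C\kappa^{\frac{n-2}{2}}
   \big(e^{-\kappa x}+\eta_m\,e^{-\kappa(1-x)}\big),\\
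 |\varphi_m^-(x,\theta)|&\leq C\kappa^{\frac{n-2}{2}}
   \big(\eta_m\,e^{-\kappa x}+e^{-\kappa(1-x)}\big).
\end{aligned}
\end{equation}
Separation with sign $-$ means the same with $\varphi_m^+$ and $\varphi_m^-$
exchanged. We begin with the statements common to all cases.

\begin{thm}[Any warping function]\label{ThmAll}
We have
\begin{equation}\label{Eig}
 \lambda_m^+=\max_{j=0,1}\frac{\kappa}{\sqrt{f(j)}}+\O(1),\qquad
 \lambda_m^-=\min_{j=0,1}\frac{\kappa}{\sqrt{f(j)}}+\O(1),
\end{equation}
and \eqref{Sep} holds with $\eta_m=1$. For every $m\geq0$,
\begin{equation}\label{Lower}
 d_m\geq\frac{2}{(f(0)f(1))^{1/4}}\;
 \frac{\kappa^2}{\kappa\sinh\kappa+e^{\kappa+\|q_0\|}} .
\end{equation}
\end{thm}

Set $\gamma_0=f(0)^{-1/2}-f(1)^{-1/2}$. When the potentials vanish, only this number
matters.

\begin{thm}[$n=2$, $\omega=0$]\label{Thm20}
The remainders in \eqref{Eig} are $\O(\kappa e^{-\kappa})$. If $\gamma_0=0$, then
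$d_m=2\kappa/(\sqrt{f(0)}\sinh\kappa)$ for $m\geq1$. If $\gamma_0\neq0$, then
$d_m=|\gamma_0|\kappa+\O(\kappa e^{-2\kappa})$, and the eigenfunctions separate with
the sign of $\gamma_0$ and residue $e^{-\kappa}$.
\end{thm}

In the remaining cases, which we label as in \cite{DHN}, either $n\geq3$, or $n=2$ and
$\omega\neq0$.

\medskip\noindent\textbf{Case I: symmetric warped product.} Here $f_0=f_1$.

\begin{thm}[Case I]\label{ThmI}
Each $\varphi_m^\pm$ has $L^2$ norm $1/\sqrt2$ on both $\Gamma_0$ and $\Gamma_1$, and
\[
 d_m=\frac{4}{\sqrt{f(0)}}\,\kappa e^{-\kappa}\big(1+\O(\kappa^{-1})\big).
\]
\end{thm}

\noindent\textbf{Case II: asymmetric warped product.} Here $f_0\neq f_1$.

\medskip\textbf{Case II.A.} The Taylor series of $f_0$ and $f_1$ at $0$ differ. Let
$k\geq0$ be the first index for which $\sigma_k=f^{(k)}(0)-(-1)^kf^{(k)}(1)$ is
nonzero. Put $r=-1$ if $k=0$. For $k\geq1$, put
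\[
\begin{aligned}
 r&=k+1, &\quad \gamma_k&=-\frac{\omega\,\sigma_k}{2^{k+1}f(0)^{1/2}}
   &&\quad\text{if } n=2,\\
 r&=k-1, &\quad \gamma_k&=\frac{(n-2)\,\sigma_k}{2^{k+1}f(0)^{3/2}}
   &&\quad\text{if } n\geq3 .
\end{aligned}
\]

\begin{thm}[Case II.A]\label{ThmA}
We have $d_m=|\gamma_k|\kappa^{-r}+\O(\kappa^{-r-1})$, and the eigenfunctions separate
with the sign of $\gamma_k$ and residue $\kappa^{r+1}e^{-\kappa}$.
\end{thm}

In the last two cases $f_0$ and $f_1$ have the same Taylor series at $0$. We let
$a\in[0,\half[$ be the largest number such that $f_0=f_1$ on $[0,a]$.

\medskip\textbf{Case II.B.} There is $\delta\in\,]0,\half-a[$ such that $q_0-q_1$ does
not vanish on $]a,a+\delta]$.

\begin{thm}[Case II.B]\label{ThmB}
For every $p\geq0$,
\begin{equation}\label{Upper}
 d_m=\O(\kappa^{-p}e^{-2a\kappa}).
\end{equation}
For every $\e>0$, we have $d_m\geq e^{-2(a+\e)\kappa}$ for large $m$, and the
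eigenfunctions separate with residue
\[
 \eta_m=\kappa^{\frac{2-n}{2}}\,e^{-(1-2(a+\e))\kappa} .
\]
The sign is that of $q_0-q_1$ on $]a,a+\delta]$.
\end{thm}

\textbf{Case II.C.} No assumption is made on the sign of $q_0-q_1$.

\begin{thm}[Case II.C]\label{ThmC}
The bound \eqref{Upper} still holds. There are a subsequence $(m_i)$ and a sign, both
independent of $\e$, for which the other conclusions of Theorem \ref{ThmB} hold along
$(m_i)$.
\end{thm}

Read together with Theorem \ref{ThmAll}, Theorems \ref{Thm20}--\ref{ThmC} contain
Theorems 1.3--1.7 and Corollary 1.1 of \cite{DHN}, subject to the two remarks below.
The bound \eqref{Upper} is slightly sharper than the one given there. Theorem
\ref{ThmC} is also stronger, since \cite{DHN} obtains only $\eta_{m_i}\to0$.

\begin{rem}[Two constants]
In \cite[Theorem 1.4]{DHN} the gap has the constant $2$ in place of $4$. The flat
cylinder $f=1$, $\omega=0$, where $d_m=2\kappa/\sinh\kappa$, confirms the value $4$.
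In the first formula of \cite[Theorem 1.3]{DHN}, $f(0)$ should read $\sqrt{f(0)}$.
\end{rem}

\begin{rem}[Finite regularity]
All the proofs work for a $C^2$ metric $g_K$. Those of Theorems
\ref{ThmAll}--\ref{ThmI} use only $f\in C^2$, and that of Theorem \ref{ThmA} only
$f\in C^{\max(2,k+1)}$. If $k\geq2$ and $f$ is merely $C^k$, as allowed in \cite{DHN},
the same proof gives Theorem \ref{ThmA} with the remainder $o(\kappa^{-r})$. The
remainder $\O(\kappa^{-r-1})$ can then fail: if $f_0-f_1=x^k+x^{k+1/2}$ near $0$, the
computation in Proposition \ref{PropA} produces a nonzero term of order
$\kappa^{-r-1/2}$.
\end{rem}

\subsection{Outline of the paper}

Section \ref{SecModel} reduces the DN operator to $2\times2$ matrices and proves the
statements on eigenvalues. Section \ref{SecLoc} deduces those on eigenfunctions.
Appendix \ref{App} proves three elementary lemmas, of which the last two are needed
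only in Case II.C.

\section{The Steklov spectrum of a warped product}\label{SecModel}

\subsection{The model}

For $j=0,1$ and $z\in\C$, let $c_j(x,z)$ and $s_j(x,z)$ solve
\begin{equation}\label{ODE}
 v''=(z^2+q_j)\,v,\qquad c_j(0)=s_j'(0)=1,\quad c_j'(0)=s_j(0)=0 .
\end{equation}
Unless $z$ is mentioned, we take $z=\kappa$. Since
$f\Delta_g=\partial_x^2+2(h_0'/h_0)\partial_x+\Delta_K$, the function
$h_0^{-1}v\,Y_m$ solves \eqref{PDE} exactly when $v''=(\kappa^2+q_0)v$.

The Wronskian of $s_0(x)$ and $s_1(1-x)$ is constant, so $s_0(1)=s_1(1)=:W$. This
number is nonzero because $\omega$ is not a Dirichlet eigenvalue. The solution of the
$j$-th equation equal to $1$ at $0$ and to $0$ at $1$ is
\begin{equation}\label{Psi}
 \Psi_j(x)=\frac{s_{1-j}(1-x)}{W}=c_j(x)-N_js_j(x),\qquad N_j=\frac{c_j(1)}{W}.
\end{equation}
It satisfies $\Psi_j'(0)=-N_j$ and $\Psi_j'(1)=-1/W$. Lemma \ref{Volterra} gives
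$W=\frac{e^\kappa}{2\kappa}(1+\O(\kappa^{-1}))$, $N_j=\kappa+\O(1)$ and, uniformly in
$x$,
\begin{equation}\label{PsiEst}
 \Psi_j(x)=\O(e^{-\kappa x})\ \text{ on }[0,1],\qquad
 \Psi_j(x)=e^{-\kappa x}\big(1+\O(\kappa^{-1})\big)\ \text{ on }[0,\tfrac12].
\end{equation}

The functions $f(j)^{\frac{1-n}{4}}Y_m$ form an orthonormal basis of $L^2(\Gamma_j)$.
The solution of \eqref{PDE} equal to $\beta_jf(j)^{\frac{1-n}{4}}Y_m$ on $\Gamma_j$,
for $j=0,1$, is
\begin{equation}\label{Ext}
 u=h_0(x)^{-1}\Big(\beta_0f(0)^{-\frac14}\Psi_0(x)
   +\beta_1f(1)^{-\frac14}\Psi_1(1-x)\Big)Y_m(\theta).
\end{equation}
Apply $\partial_\nu=(-1)^{j+1}f(j)^{-1/2}\partial_x$ on $\Gamma_j$. We find that
$\Lambda_g(\omega)$ acts on $(\beta_0,\beta_1)$ by the matrix
$\left(\begin{smallmatrix}A_0&B\\B&A_1\end{smallmatrix}\right)$, where
\begin{align}
 A_j&=\frac{1}{\sqrt{f(j)}}\Big(N_j+\frac{n-2}{4}\,\frac{f_j'(0)}{f(j)}\Big)
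     =\frac{\kappa}{\sqrt{f(j)}}+\O(1),\label{A}\\
 B&=-\frac{1}{(f(0)f(1))^{1/4}\,W}
     =-\frac{2\kappa e^{-\kappa}}{(f(0)f(1))^{1/4}}\big(1+\O(\kappa^{-1})\big).\label{B}
\end{align}

\subsection{The Steklov spectrum}

The eigenvalues of this matrix are $\lambda_m^\pm$. With $D=A_0-A_1$, we have
\begin{equation}\label{Gap}
 d_m=\sqrt{D^2+4B^2},\qquad
 0\leq\lambda_m^+-\max_jA_j=\min_jA_j-\lambda_m^-=\frac{d_m-|D|}{2}\leq|B| .
\end{equation}
This gives \eqref{Eig}. It also gives \eqref{Lower}, because $d_m\geq2|B|$ and
$\kappa^2|W|\leq\kappa\sinh\kappa+e^{\kappa+\|q_0\|}$ by Lemma \ref{Volterra}.

If $n=2$ and $\omega=0$, then $q_j=0$, so $W=\kappa^{-1}\sinh\kappa$ and
$A_j=f(j)^{-1/2}\kappa\coth\kappa$. Hence $D=\gamma_0\kappa\coth\kappa$, and the
eigenvalue statements of Theorem \ref{Thm20} follow from \eqref{Gap} and
$d_m-|D|=4B^2/(d_m+|D|)$.

\medskip\noindent\textbf{Case I.} Here $D=0$, so $d_m=2|B|$ is given by \eqref{B}.

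\medskip\noindent\textbf{Case II.} By \eqref{B} and \eqref{Gap},
\begin{equation}\label{dD}
 |D|\leq d_m\leq|D|+\O(\kappa e^{-\kappa}).
\end{equation}
The statements on $d_m$ in Theorems \ref{ThmA}--\ref{ThmC} thus follow from the
estimates on $D$ in the next three propositions. Put $L=q_0-q_1$. Integrating
$(\Psi_0'\Psi_1-\Psi_0\Psi_1')'=L\Psi_0\Psi_1$, we obtain
\begin{equation}\label{Green}
 J:=N_0-N_1=\int_0^1L\,\Psi_0\Psi_1\,dx .
\end{equation}
When $f(0)=f(1)$, formula \eqref{A} reads
\begin{equation}\label{DJ}
 \sqrt{f(0)}\,D=J+\frac{n-2}{4f(0)}\big(f_0'(0)-f_1'(0)\big).
\end{equation}

\begin{prop}\label{PropA}
In Case II.A, $D=\gamma_k\kappa^{-r}+\O(\kappa^{-r-1})$.
\end{prop}

\begin{proof}
For $k=0$ this is \eqref{A}. Let $k\geq1$, so that \eqref{DJ} applies. By
\eqref{PsiEst} and \eqref{Green},
\[
 L(x)=\beta\,\frac{x^p}{p!}+\O(x^{p+1})\quad\Longrightarrow\quad
 J=\frac{\beta}{(2\kappa)^{p+1}}+\O(\kappa^{-p-2}).
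\]
If $n=2$, then $L=-\omega(f_0-f_1)$, and we take $p=k$, $\beta=-\omega\sigma_k$. If
$n\geq3$ and $k=1$, then $J=\O(\kappa^{-1})$ and the last term of \eqref{DJ} gives the
result. If $n\geq3$ and $k\geq2$, that term vanishes. In this case
\[
 q_j=\frac{n-2}{4}\,\frac{f_j''}{f_j}
   +\frac{(n-2)(n-6)}{16}\Big(\frac{f_j'}{f_j}\Big)^2-\omega f_j
\]
shows that $L=\frac{n-2}{4f(0)}(f_0''-f_1'')+\O(x^{k-1})$, and we take $p=k-2$,
$\beta=\frac{(n-2)\sigma_k}{4f(0)}$.
\end{proof}

In Cases II.B and II.C, formula \eqref{DJ} reduces to $J=\sqrt{f(0)}\,D$.

\begin{prop}\label{PropB}
In Cases II.B and II.C, $D=\O(\kappa^{-p}e^{-2a\kappa})$ for every $p$. In Case II.B,
for every $\e>0$ and large $m$, we have $|D|\geq e^{-2(a+\e)\kappa}$, and $D$ has the
sign of $L$ on $]a,a+\delta]$.
\end{prop}

\begin{proof}
The function $L$ vanishes on $[0,a]$, and to infinite order at $a$. So
$|L(x)|\leq C_p(x-a)^p$ on $[a,1]$, and the first claim follows from \eqref{PsiEst}
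and \eqref{Green}. Suppose now that $L>0$ on $]a,a+\delta]$; otherwise change all
signs. For large $m$, \eqref{PsiEst} gives $\Psi_0\Psi_1\geq\half e^{-2\kappa x}$ on
$[0,\half]$. Hence, for $0<\e'<\min(\e,\delta)$,
\[
 J\geq\half\,e^{-2(a+\e')\kappa}\int_a^{a+\e'}L\,dx-Ce^{-2(a+\delta)\kappa}
  \geq\sqrt{f(0)}\,e^{-2(a+\e)\kappa}
\]
when $m$ is large.
\end{proof}

\begin{prop}\label{PropC}
In Case II.C there is a subsequence along which $D$ has a constant sign and, for every
$\e>0$, eventually satisfies $|D|\geq e^{-2(a+\e)\kappa}$.
\end{prop}

\begin{proof}
It suffices to show that $e^{2b\kappa}D$ is unbounded for each $b\in\,]a,\half]$.
Indeed, we can then take $b_i\downarrow a$, choose $m_1<m_2<\dots$ with
$|D|\geq e^{-2b_i\kappa}$ at $m=m_i$, and keep infinitely many terms of one sign.

Suppose instead that $J=\O(e^{-2b\kappa})$. Fix $x\in\,]0,b]$ and set
\[
 H(z)=s_0(x,z)\,c_1(x,z)-s_1(x,z)\,c_0(x,z).
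\]
By Lemma \ref{Volterra}, $H$ is even and entire, and $|H(z)|\leq Ce^{|\Re z|}/|z|$.
By \eqref{Psi},
\[
 H(\kappa)=s_0\Psi_1-s_1\Psi_0-J\,s_0s_1 .
\]
This is bounded in $m$, since $s_j=\O(e^{\kappa x})$, $\Psi_j=\O(e^{-\kappa x})$ and
$x\leq b$. Lemmas \ref{Gaps} and \ref{Liouville} give $H=0$.

Now fix a real $z$ with $z^2+q_j>0$ on $[0,1]$, so that $s_j>0$ on $]0,1]$. We have
shown that $c_0/s_0=c_1/s_1$ on $]0,b]$. As $(c_j/s_j)'=-s_j^{-2}$, we get $s_0=s_1$
there, and so $q_0=q_1$ on $[0,b]$ by \eqref{ODE}. This forces $f_0=f_1$ on $[0,b]$.
For $n=2$ it is because $q_j=-\omega f_j$ with $\omega\neq0$. For $n\geq3$ it is
because $h_0$ and $h_1$ solve $h''=q_0h+\omega h^{\frac{n+2}{n-2}}$ on $[0,b]$ with
the same Cauchy data at $0$. Since $b>a$, this contradicts the definition of $a$.
\end{proof}

\section{Exponential localization of the Steklov eigenfunctions}\label{SecLoc}

\subsection{The gap controls the residue}

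We use the bound
\begin{equation}\label{Hormander}
 \|Y_m\|_{L^\infty(K)}\leq C\kappa^{\frac{n-2}{2}},\qquad m\geq1,
\end{equation}
due to H\"ormander \cite{Ho}; see \cite{Sm} for $C^2$ metrics. With \eqref{PsiEst}, it
shows that for large $m$ the function \eqref{Ext} satisfies
\begin{equation}\label{Pointwise}
 |u(x,\theta)|\leq C\kappa^{\frac{n-2}{2}}
   \big(|\beta_0|e^{-\kappa x}+|\beta_1|e^{-\kappa(1-x)}\big).
\end{equation}
Let $(\alpha_0,\alpha_1)$ be a real unit eigenvector for $\lambda_m^+$. Then
$\varphi_m^+$ and $\varphi_m^-$ are given by \eqref{Ext} with
$(\beta_0,\beta_1)=(\alpha_0,\alpha_1)$ and $(-\alpha_1,\alpha_0)$ respectively. In
particular \eqref{Sep} holds with $\eta_m=1$, which completes Theorem \ref{ThmAll}.

By the spectral theorem, the matrix is
$\lambda_m^-I+d_m(\alpha_i\alpha_j)_{i,j=0,1}$. Comparing entries gives the usual
relations for a two-level system,
\begin{equation}\label{TwoLevel}
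 \alpha_0\alpha_1=\frac{B}{d_m},\qquad \alpha_0^2-\alpha_1^2=\frac{D}{d_m}.
\end{equation}

\begin{prop}\label{PropLoc}
Along any sequence of indices on which $D$ has a constant nonzero sign, the
eigenfunctions separate with that sign and residue $\kappa e^{-\kappa}/d_m$.
\end{prop}

\begin{proof}
If $D>0$, then $\alpha_0^2>\half$, so
$|\alpha_1|\leq\sqrt2\,|B|/d_m\leq C\kappa e^{-\kappa}/d_m$ by \eqref{B}. Insert this
in \eqref{Pointwise}. If $D<0$, exchange $\alpha_0$ and $\alpha_1$.
\end{proof}

\subsection{Symmetric and asymmetric warping functions}

In Case I we have $D=0$, so $\alpha_0^2=\alpha_1^2=\half$. This completes Theorem
\ref{ThmI}.

For the other theorems, we insert the estimates of Section \ref{SecModel} in
Proposition \ref{PropLoc}. In Theorem \ref{Thm20} with $\gamma_0\neq0$, we have
$D\sim\gamma_0\kappa$, and the residue is $\O(e^{-\kappa})$. In Case II.A, we have
$D\sim\gamma_k\kappa^{-r}$, and the residue is $\O(\kappa^{r+1}e^{-\kappa})$. In Cases
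II.B and II.C, Propositions \ref{PropB} and \ref{PropC}, applied with $\e/2$, fix the
sign of $D$ and bound the residue by
\[
 \kappa e^{-\e\kappa}\,e^{-(1-2(a+\e))\kappa}
 \leq\kappa^{\frac{2-n}{2}}e^{-(1-2(a+\e))\kappa}
\]
for large $m$, along the subsequence in Case II.C. All the theorems are now proved.
\qed

\begin{rem}[Normalization in $L^2(M)$]
Write \eqref{Ext} as $u=h_0^{-1}vY_m$. Then $\|u\|_{L^2(M)}^2=\int_0^1v^2f\,dx$. By
\eqref{PsiEst}, $\int_0^1\Psi_j^2\,dx\sim(2\kappa)^{-1}$, while the cross term is
$\O(e^{-\kappa})$. So $\|\varphi_m^\pm\|_{L^2(M)}$ lies between two positive multiples
of $\kappa^{-1/2}$ for large $m$, which is \cite[Theorem 3.1]{DHN}.
\end{rem}

\appendix

\section{Three elementary lemmas}\label{App}

The first lemma is the standard Picard estimate, see \cite[Chapter 1]{PT}.

\begin{lemma}\label{Volterra}
The functions $c_j$ and $s_j$ are even and entire in $z$. With $\tau=\min(1,1/|z|)$
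and $E=e^{|\Re z|x+\|q_0\|}$, they satisfy on $[0,1]$
\[
 |c_j|\leq E,\qquad |s_j|\leq\tau E,\qquad |c_j-\cosh zx|\leq\tau E,\qquad
 \Big|s_j-\frac{\sinh zx}{z}\Big|\leq\tau^2E .
\]
\end{lemma}

\begin{proof}
Iterate $v(x)=v^0(x)+\int_0^xz^{-1}\sinh(z(x-t))\,q_j(t)v(t)\,dt$, with
$v^0=\cosh zx$ or $v^0=z^{-1}\sinh zx$. Each term of the resulting series is even and
entire in $z$. We have $|z^{-1}\sinh zx|\leq\tau e^{|\Re z|x}$ and
$\int_0^1|q_j|\leq\|q_0\|$. So the term of order $p\geq0$ is at most
$e^{|\Re z|x}(\tau\|q_0\|)^p/p!$ for $c_j$, and $\tau$ times this for $s_j$. Sum over
$p\geq0$ and over $p\geq1$.
\end{proof}

The second, a standard quasimode argument, replaces Weyl's law.

\begin{lemma}\label{Gaps}
There is $\ell\geq1$ such that every $t\geq1$ is within distance $\ell$ of some
$\kappa_m$.
\end{lemma}

\begin{proof}
Let $\rho$ be the distance to a point of $K$. On a small punctured ball around that
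point, $\rho$ is $C^2$ and $|\nabla\rho|=1$. Fix a smooth $\chi$ with compact support
in this set and $\|\chi\|_{L^2}=1$. Then
\[
 (\Delta_K+t^2)(\chi e^{it\rho})
 =e^{it\rho}\big(\Delta_K\chi+2it\langle\nabla\chi,\nabla\rho\rangle
   +it\chi\Delta_K\rho\big)
\]
has $L^2$ norm at most $\ell t$ for $t\geq1$, with $\ell\geq1$ independent of $t$. By
the spectral theorem, $|\kappa_m^2-t^2|\leq\ell t$ for some $m$, and so
$|\kappa_m-t|\leq\ell$.
\end{proof}

The third can be deduced from the theorems of Cartwright and of Duffin and Schaeffer
(see \cite[Chapter 10]{Bo} and \cite{BU}), but this special case has a direct proof.
It combines two classical devices: damping by $e^{-\e z\log z}$, as in
Phragm\'en--Lindel\"of theory, and Bernstein's comparison of a maximum with a nearby
sample.

\begin{lemma}\label{Liouville}
Let $\ell\geq1$, and let $S\subset[0,\infty[$ come within distance $\ell$ of every
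$t\geq1$. If an even entire function $H$ is bounded on $S$ and satisfies
$|H(z)|\leq Ce^{|\Re z|}/|z|$, then $H=0$.
\end{lemma}

\begin{proof}
Take $\e>0$ with $e^{2\pi\e\ell}\leq2$. On the half-plane $\Re z\geq0$, define the
continuous functions
\[
 G(z)=H(z)\,e^{-\e z\log z},\qquad P(z)=|G(z)|\,e^{-\pi\e|\Im z|/2}.
\]
Since $\Re(z\log z)=\Re z\,\log|z|-\Im z\,\arg z$ and $|\arg z|\leq\pi/2$, we have
\[
 P(z)\leq|H(z)|\,|z|^{-\e\Re z}.
\]
Hence $P$ tends to $0$ at infinity, and $P\leq C_1$ on $i\R\cup S\cup[0,5\ell]$ with
$C_1$ independent of $\e$. In each of the two quadrants, $P$ is the modulus of a
holomorphic function, namely $G(z)e^{\pm i\pi\e z/2}$. Its maximum $P_*$ is therefore
attained on the real or the imaginary axis.

We claim that $P_*\leq2C_1$. If $P_*>C_1$, then $P_*=|G(t)|$ for some $t>5\ell$. Choose
$t'\in S$ with $|t-t'|\leq\ell$. A disc of radius $4\ell$ centered between $t$ and
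$t'$ lies in the half-plane, and on it $|G|\leq e^{2\pi\e\ell}P_*\leq2P_*$. Cauchy's
estimate gives $|G'|\leq P_*/(2\ell)$ between $t$ and $t'$. Thus
\[
 P_*\leq|G(t')|+\tfrac12P_*\leq C_1+\tfrac12P_*,
\]
which proves the claim.

Letting $\e\to0$ gives $|H|\leq2C_1$ on the half-plane, hence on $\C$ since $H$ is
even. By Liouville's theorem $H$ is constant, and it tends to $0$ along $i\R$.
\end{proof}

\end{document}
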